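\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\Pro}[1]{\mathbb{P}\left[\,#1\,\right]}
\newcommand{\Ex}[1]{\mathbb{E}\left[\,#1\,\right]}
\newcommand{\Po}{\mathsf{Po}}
\newcommand{\Bin}{\mathsf{Bin}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\Co}{\mathcal{C}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\title{Threshold contact processes in power-law random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a threshold contact process on a graph, infected vertices recover at rate $1$, and a healthy vertex with $k$ infected neighbours becomes infected at rate $\lambda r(k)$. The function $r$ is non-decreasing and vanishes below a threshold $\theta\geq 2$. Simulations and mean-field calculations of Varghese and Durrett indicate that the phase transition of such a process is discontinuous on homogeneous random graphs, but that it is continuous, with critical value $\lambda_c=0$, when the degrees are heavy-tailed. The existing theorems on random graphs require all moments of the degrees to be finite.

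We determine the phase diagram on Chung-Lu random graphs, for every function $r$ and every weight distribution of finite mean, apart from boundary cases. A survival phase exists when the graph has a supercritical $(\theta+1)$-core. If the weights have finite variance, then $\lambda_c>0$ and the transition, when it occurs, is discontinuous. If they follow a power law with exponent $2<\beta<3$, then the infection survives for an exponentially long time at every $\lambda>0$, and we find the critical exponent of its density for the two standard choices of $r$.

At $\beta=3$ the mean-field prediction fails. For Pareto weights and $\theta=2$ we have $\lambda_c=0$ if the average degree exceeds $2$, and $\lambda_c=\infty$ otherwise. For $\theta\geq3$ the critical value is always positive.
\end{abstract}

\section{Introduction}

Particle systems in which two particles are needed to produce a third go back to Schl\"ogl's second model~\cite{Sch} of an autocatalytic reaction. On a graph they take the following form. Each vertex is \emph{healthy} or \emph{infected}. An infected vertex recovers at rate $1$. A healthy vertex with $k$ infected neighbours is infected at rate $\lambda r(k)$, where $r(k)=0$ for $k$ smaller than a \emph{threshold} $\theta\geq2$. The standard examples are the \emph{threshold-$\theta$ contact process}, where $r(k)=\mathbf{1}[k\geq\theta]$, and the (vertex-centred) \emph{quadratic contact process}, where $r(k)=\binom{k}{2}$. These are versions of bootstrap percolation with recovery. They model complex contagions~\cite{CM}, that is, kinds of behaviour which are adopted only after exposure to several sources.

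The ordinary contact process, where $r(k)=k$, is well understood on random graphs. Chatterjee and Durrett~\cite{CD09}, following Berger, Borgs, Chayes and Saberi~\cite{BBCS}, showed that its critical value is zero on power-law random graphs, even if the degrees have finite variance. Mountford, Valesin and Yao~\cite{MVY} found the metastable densities. It is now known that the critical value is positive precisely when the degrees have an exponential tail~\cite{BNNS,HD}. Recent work shows that on power-law graphs it remains zero in the presence of temporary immunity~\cite{HDM}. The survival proofs rely on the ability of a large star to retain the infection. When $\theta\geq2$ a star has no such ability, since its leaves cannot be reinfected.

Much less is known for $\theta\geq2$. Fontes and Schonmann~\cite{FS} studied regular trees. For a discrete-time version on random regular graphs of degree at least $\theta+2$, Chatterjee and Durrett~\cite{CD13} proved that the transition is of first order: the infection can survive at high density for an exponentially long time, but from a low density it disappears in logarithmic time. Nam~\cite{Nam} extended this to degree distributions that are bounded below by $\theta+2$ and have all their moments finite, and obtained extensions to Erd\H{o}s-R\'enyi graphs. He also showed that on random $(\theta+1)$-regular graphs the infection dies out in polynomial time.

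Power laws lie outside the scope of these results. Varghese and Durrett~\cite{VD} investigated the quadratic contact process by simulations and mean-field calculations. They found a discontinuous transition at a positive rate on random regular and Erd\H{o}s-R\'enyi graphs, and a continuous transition with critical value zero on heavy-tailed power-law graphs. To our knowledge, it has remained open to prove the latter statement and to locate the boundary between the two kinds of behaviour.

In this paper we solve these problems for the Chung-Lu model in continuous time. The answer is expressed through the function whose fixed points describe the $(\theta+1)$-core of the graph, and it depends on $r$ only through $\theta$. For power laws with exponent $\beta\neq3$ it confirms the predicted picture. At $\beta=3$, the exponent of the Barab\'asi-Albert model, it contradicts the mean-field approximation and distinguishes $\theta=2$ from all larger thresholds.

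Our starting point is the idea that Amini and Fountoulakis~\cite{AF} used for bootstrap percolation. The vertices of high weight form a \emph{kernel} which contains a dense Erd\H{o}s-R\'enyi graph. A threshold process is easily sustained there, and the kernel then infects the bands of lower weight. For $\beta<3$ the first half of this idea already gives survival. For $\beta=3$ the kernel has bounded average degree however high we place it, and it cannot sustain the infection at small $\lambda$. Here we use the second half as a feedback mechanism. Each band of lower weight contributes, for every vertex of the kernel, a constant number of neighbours that are adjacent to a second vertex of the kernel. When $\theta=2$ the kernel infects these neighbours, and they store the infection for it. There are arbitrarily many bands, so a vertex of the kernel is rarely lost. When it is lost, it can be revived, provided that the kernel has a $3$-core.

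Storage in the neighbours of a hub is the mechanism of~\cite{BBCS,CD09}, and two-step connections between hubs are familiar from the study of distances~\cite{DHH}. The use of expansion and sparsity to control threshold dynamics follows~\cite{BP,CD13,Nam}. Our estimate on cores uses the method of Kim~\cite{Kim} and of Janson and Luczak~\cite{JL}.

\paragraph{Basic notation.}
We write $[n]=\{1,\ldots,n\}$, and $e(U)$ for the number of edges spanned by a set $U$. An event holds \emph{asymptotically almost surely (a.a.s.)} if its probability tends to $1$ as $n\to\infty$. Unless stated otherwise, this probability refers to both the graph and the process. We denote Poisson and binomial random variables by $\Po(x)$ and $\Bin(k,p)$, and we set $\psi_k(x)=\Pro{\Po(x)\geq k}$. The \emph{$k$-core} of a graph is its largest subgraph of minimum degree at least $k$. The letters $c$ and $C$ stand for positive constants that do not depend on $n$ and may change from line to line.

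\section{Models and results}

\subsection{The Chung-Lu model}

Let $\bw=(w_1,\ldots,w_n)$ be positive weights, which may depend on $n$, and let $W_{[n]}=\sum_i w_i$. In the random graph $CL(\bw)$ of Chung and Lu~\cite{CL}, distinct vertices $i,j\in[n]$ are joined independently with probability
\[
p_{ij}=\min\left\{\frac{w_iw_j}{W_{[n]}},1\right\}.
\]
We assume throughout that the empirical distribution of the weights converges weakly to that of a positive random variable $W$, and that $W_{[n]}/n\to\Ex{W}<\infty$. Constant weights give the Erd\H{o}s-R\'enyi graph.

We say that the weights \emph{have finite variance} if, in addition, $n^{-1}\sum_iw_i^2\to\Ex{W^2}<\infty$. They \emph{follow a power law with exponent $\beta$} if $\Pro{W>x}=\Theta(x^{1-\beta})$ as $x\to\infty$. We write $W^*$ for the size-biased version of $W$, so that $\Ex{g(W^*)}=\Ex{Wg(W)}/\Ex{W}$.

\subsection{Threshold contact processes}

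Fix a non-decreasing function $r:\{0,1,2,\ldots\}\to[0,\infty)$ which is not identically zero and has $r(0)=r(1)=0$. Let $\theta=\min\{k: r(k)>0\}$ and normalise $r$ so that $r(\theta)=1$. We make no assumption on the growth of $r$. Let $\xi_t$ be the infected set at time $t$ in the process on $CL(\bw)$ with infection rates $\lambda r(k)$ and recovery rate $1$. Unless stated otherwise, $\xi_0=[n]$.

\begin{definition}
The \emph{metastable density} and the \emph{critical value} are
\[
\rho(\lambda)=\inf\{x>0:\ \text{for some fixed $t$, a.a.s. } |\xi_t|\leq xn\},\qquad
\lambda_c=\inf\{\lambda:\rho(\lambda)>0\},
\]
where $\inf\emptyset=\infty$. The process \emph{persists} at $\lambda$ if there is $c>0$ such that a.a.s. $|\xi_t|\geq cn$ for all $t\leq e^{cn}$.
\end{definition}

The function $\rho$ is non-decreasing, and persistence at $\lambda$ implies $\rho(\lambda)>0$.

\subsection{Results}

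We set
\[
f(q)=\Ex{\psi_\theta(qW^*)},\qquad \kappa=\limsup_{q\downarrow0}\frac{f(q)}{q}.
\]
The equation $f(q)=q$ governs the $(\theta+1)$-core of the graph~\cite{PSW,Rio,DGM}. We will see that $\kappa<\infty$ if and only if $\Pro{W>x}=O(x^{-2})$, and that $\kappa=0$ if $\Ex{W^2}<\infty$. Our main theorem is the following.

\begin{theorem}\label{thm:main}
For every rate function $r$ as above, the following hold.
\begin{enumerate}
\item[(i)] If $f(q)<q$ for all $q\in(0,1]$, then $\lambda_c=\infty$. If $f(q)>q$ for some $q>0$, then the process persists for all sufficiently large $\lambda$.
\item[(ii)] Let $\theta=2$. If $\kappa>1$, then the process persists for every $\lambda>0$. If $f(q)<q$ for all sufficiently small $q>0$, and in particular if $\kappa<1$, then $\lambda_c>0$.
\item[(iii)] Let $\theta\geq3$. If $\kappa=\infty$, then the process persists for every $\lambda>0$. If $\kappa<\infty$, then $\lambda_c>0$.
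\end{enumerate}
\end{theorem}

The second theorem shows that a finite variance is enough to make the transition discontinuous. The size of the jump is bounded below by a constant that depends on neither $r$ nor $\lambda$.

\begin{theorem}\label{thm:gap}
Assume that the weights have finite variance. There is $\eps>0$, depending only on the weights, such that for every $r$ and $\lambda$ there is $C$ for which the following hold.
\begin{itemize}
\item A.a.s. the graph is such that, from every initial set of at most $\eps n$ vertices, the infection is extinct at time $C\log n$ with probability at least $1-1/n$.
\item Either $\rho(\lambda)\geq\eps$, or else $\rho(\lambda)=0$ and a.a.s. the process started from $[n]$ is extinct at time $C\log n$.
\end{itemize}
\end{theorem}

In this setting Theorem~\ref{thm:main} gives $\lambda_c>0$. Hence extinction takes logarithmic time for every $\lambda<\lambda_c$, and if $\lambda_c<\infty$, then $\rho$ jumps at $\lambda_c$. This covers power laws with $\beta>3$. For smaller exponents we have the following.

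\begin{theorem}\label{thm:exp}
Assume that the weights follow a power law with exponent $\beta\in(2,3)$. Then $\lambda_c=0$ and, as $\lambda\downarrow0$,
\[
\rho(\lambda)=
\begin{cases}
\Theta\big(\lambda^{\frac{2}{3-\beta}}\big)&\text{for the threshold-$\theta$ contact process},\\[1mm]
\Theta\big(\lambda^{\frac{\beta-1}{2(3-\beta)}}\big)&\text{for the quadratic contact process}.
\end{cases}
\]
If $\beta=3$, then for both processes $\rho(\lambda)\leq e^{-c/\lambda}$ for all small $\lambda$.
\end{theorem}

For a Pareto distribution with exponent $3$, Theorem~\ref{thm:main} leaves no boundary cases.

\begin{corollary}\label{cor:three}
Let $\Pro{W>x}=(d/2x)^2$ for $x\geq d/2$, so that the limiting average degree is $d$. If $d\leq2(\theta-1)$, then $\lambda_c=\infty$. If $d>2(\theta-1)$, then $\lambda_c=0$ for $\theta=2$, whereas $0<\lambda_c<\infty$ for $\theta\geq3$.
\end{corollary}

For comparison, the degree-based mean-field approximation is the equation
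\[
q=\Ex{\frac{\lambda g(qW^*)}{1+\lambda g(qW^*)}},\qquad g(x)=\Ex{r(\Po(x))}.
\]
Consider either of the two standard processes with the weights of Corollary~\ref{cor:three}. The equation has a positive solution exactly when $\frac d2\int_0^\infty\frac{\lambda g(x)}{1+\lambda g(x)}\,x^{-2}\,dx>1$. It therefore predicts $0<\lambda_c<\infty$ for every $d$. When $\theta=2$, this is wrong for every $d$.

Some questions remain. Theorem~\ref{thm:main} does not decide the boundary cases in which $\sup_q f(q)/q=1$ is attained, or in which $\theta=2$, $\kappa=1$ and $f(q)\geq q$ for arbitrarily small $q$. When $0<\lambda_c<\infty$, we prove persistence for large $\lambda$ only. When the variance is infinite, we show that the subcritical density vanishes, but we do not estimate the extinction time.

\section{Proofs}

We first collect the tools that we need. The process is built from independent Poisson processes. Each vertex carries \emph{recovery marks} at rate $1$, and \emph{attempts} $(t,u)$ of unit intensity, where $t$ is a time and $u\geq0$ is a \emph{height}. An attempt infects the vertex if $u<\lambda r(k)$, where $k$ is its current number of infected neighbours. In this construction the infected set is increasing in the initial set, in the graph and in the function $\lambda r$.

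Let $\Tr$ be the random tree in which the root has weight distributed as $W$, the other vertices have independent weights distributed as $W^*$, and a vertex of weight $w$ has $\Po(w)$ children.

\begin{theorem}[see Theorem 3.18 in~\cite{vdH}]\label{thm:local}
For every $R$ and every finite rooted graph $F$, the proportion of vertices of $CL(\bw)$ whose ball of radius $R$ is isomorphic to $F$ converges in probability to the probability that the ball of radius $R$ around the root of $\Tr$ is isomorphic to $F$.
\end{theorem}

We also use the Chernoff bounds and the bounded differences inequality (see Chapter 2 of~\cite{JLR}). The latter says that if a function of $N$ independent variables changes by at most $L$ when one variable is changed, then it deviates from its mean by at least $s$ with probability at most $2\exp(-s^2/(2NL^2))$.

\begin{lemma}\label{lem:drift}
Fix $\gamma>0$. Consider the process on a graph with at most $h$ vertices, started from the fully infected state. Let $a,b$ be integers such that $b-a\geq\gamma h$ and $b$ is smaller than the number of vertices. Suppose that the total infection rate is at least $2|\xi|$ whenever $a\leq|\xi|\leq b$. Then, with probability tending to $1$ as $h\to\infty$, we have $|\xi_t|\geq a$ for all $t\leq e^{ch}$, where $c=c(\gamma)>0$.
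\end{lemma}
\begin{proof}
By the gambler's ruin formula, from size $b$ the process reaches size $a$ before size $b+1$ with probability at most $2^{-\gamma h}$. Each passage from $b+1$ to $b$ uses a recovery mark, and with probability $1-o(1)$ there are at most $2he^{ch}$ of these before time $e^{ch}$. A union bound completes the proof.
\end{proof}

Finally, we record some facts about $f$. Put $B=\sup_{y>0}y\Pro{W^*\geq y}$. If $\Gamma_k$ is a sum of $k$ independent exponential variables of mean $1$, then $\psi_k(x)=\Pro{\Gamma_k\leq x}$. Hence, for $k\geq2$,
\begin{equation}\label{eq:gamma}
\Ex{\psi_k(qW^*)}=\Pro{W^*\geq\Gamma_k/q}\leq Bq\,\Ex{1/\Gamma_k}=\frac{Bq}{k-1}.
\end{equation}
Conversely, $f(1/y)\geq\psi_\theta(1)\Pro{W^*\geq y}$. So $\kappa<\infty$ if and only if $B<\infty$. This is in turn equivalent to $\Pro{W>y}=O(y^{-2})$: one direction follows by integration, and the other from
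\begin{equation}\label{eq:tail}
y^2\,\Pro{W\geq y}\leq B\,\Ex{W}.
\end{equation}
If $\Ex{W^2}<\infty$, then $\Ex{W^*}<\infty$. Since $\psi_\theta(x)/x$ is bounded and tends to $0$ as $x\downarrow0$, dominated convergence then gives $\kappa=0$.

We start with Theorem~\ref{thm:gap}, because its first lemma is needed again later.

\subsection{Proof of Theorem~\ref{thm:gap}}

\subsubsection*{Small sets are sparse}

\begin{lemma}\label{lem:sparse}
Assume that the weights have finite variance. For every $\alpha\in(0,1]$ there is $\eps_0>0$ such that a.a.s. every set $U$ with $|U|\leq\eps_0n$ satisfies $e(U)\leq(1+\alpha)|U|$.
\end{lemma}
\begin{proof}
If the conclusion fails, choose a subgraph with $k\leq\eps_0n$ vertices and $m>(1+\alpha)k$ edges for which $k+m$ is minimal. It has minimum degree at least $2$, it has $m\leq3\eps_0n$, and at most $m/(1+\alpha)$ of its vertices have degree $2$. Let $X_m$ be the expected number of subgraphs with $m$ edges and these properties.

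There are at most $(2m)^m/\prod_id_i!$ graphs with $m$ edges and degree sequence $(d_i)$. Each is present with probability at most $W_{[n]}^{-m}\prod_iw_i^{d_i}$. Take $T\geq1$ and $z=T\sqrt{2m/W_{[n]}}$. If we attach a factor $T^{-2}$ to each vertex of degree $2$ and sum over all degree sequences, we obtain
\[
X_m\leq T^{-2m}\,T^{\frac{2m}{1+\alpha}}\prod_{i}\left(1+\frac{(zw_i)^2}{2T^2}+\sum_{d\geq3}\frac{(zw_i)^d}{d!}\right).
\]
The logarithm of the $i$th factor is at most $(zw_i)^2/(2T^2)+\min\{(zw_i)^3,zw_i\}$. Therefore
\[
X_m\leq\left(T^{-\frac{2\alpha}{1+\alpha}}\,e^{C+2T^2\eta_n(z)}\right)^m,\qquad
\eta_n(z)=\frac{1}{W_{[n]}}\sum_iw_i^2\min\left\{zw_i,\frac1{zw_i}\right\},
\]
where $C=\sup_n\sum_iw_i^2/W_{[n]}$. The squared weights are uniformly integrable, so $\sup_n\eta_n(z)\to0$ as $z\to0$.

Choose $T$ with $T^{-2\alpha/(1+\alpha)}e^{C+1}\leq1/2$. Then choose $\eps_0$ so small that $2T^2\eta_n(z)\leq1$ whenever $m\leq3\eps_0n$. This gives $X_m\leq2^{-m}$. For fixed $m$ we may take $T$ arbitrarily large and still have $z\to0$ as $n\to\infty$, so $X_m\to0$. Hence $\sum_mX_m\to0$.
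\end{proof}

\subsubsection*{The erosion of a closed set}

Apply Lemma~\ref{lem:sparse} with $\alpha=1/10$, assume that its conclusion holds, and set $\eps=\eps_0/3$. Call a set $U$ \emph{closed} if no vertex outside $U$ has two neighbours in $U$. An infection that lies within a closed set stays within it.

Let $|S|\leq\eps n$. Add to $S$, one at a time, vertices that have two neighbours in the current set. On reaching size $k\leq\eps_0n$ the set spans at least $2(k-|S|)$ edges, and so $k\leq2|S|/0.9$. Thus $S$ lies in a closed set of size at most $\eps_0n$.

Given $U$, a \emph{fragile set} is either a single vertex of $U$ with at most one neighbour in $U$, or a pair of adjacent vertices of $U$ each having exactly two neighbours in $U$.

\begin{claim}
If $e(U)\leq1.1|U|$, then $U$ contains at least $|U|/26$ disjoint fragile sets.
\end{claim}
\begin{proof}
Let $k=|U|$. In the graph induced on $U$, let $n_1$, $n_2$ and $n_3$ count the vertices of degree at most $1$, exactly $2$ and at least $3$. Let $E_3$ be the total degree of the last class. Then
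\[
E_3/3\leq E_3-2n_3\leq2.2k-2n_2-2n_3=0.2k+2n_1.
\]
It follows that $n_2\geq k-n_1-E_3/3\geq0.8k-3n_1$. So the vertices of degree $2$ span at least $(2n_2-E_3-n_1)/2\geq(k-13n_1)/2$ edges. If $n_1\geq k/26$ we are done. Otherwise there are at least $k/4$ such edges. They form paths and cycles, and so they contain a matching of size at least $k/12$.
\end{proof}

Suppose that $\xi_j\subseteq U_j$, where $U_j$ is closed and $|U_j|\leq\eps_0n$. Fix disjoint fragile sets as in the claim. Delete such a set from $U_j$ if, during $[j,j+1]$, each of its vertices has a recovery mark and no attempt of height below $\lambda r(2)$. These events are independent, and each has probability at least $p=(1-e^{-1})^2e^{-2\lambda r(2)}$.

A deleted vertex never has more than two infected neighbours, so it is healthy at time $j+1$. It also has at most one neighbour in the remaining set $U_{j+1}$. Hence $U_{j+1}$ is closed and contains $\xi_{j+1}$. We conclude that $\Ex{|U_j|}\leq n(1-p/26)^j$, which proves the first assertion.

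By the Chernoff bound, we also have $|U_{j+1}|\leq(1-p/52)|U_j|$ with probability at least $1-e^{-c|U_j|}$. Now suppose that $\rho(\lambda)<\eps$. Then a.a.s. $|\xi_t|\leq\eps n$ at some fixed time $t$. For every $x>0$, the size a.a.s. falls below $xn$ after a bounded number of further steps, so $\rho(\lambda)=0$. Extinction in time $O(\log n)$ follows from the first assertion. \qed

\medskip
The first assertion also holds for the discrete-time process of~\cite{CD13,Nam} with any infection probability $p<1$. The proof is the same, since a fragile set is then healthy after one step with probability at least $(1-p)^2$.

\subsection{Proof of Theorem~\ref{thm:main}: Subcritical case}\label{sec:sub}

Run the process on generations $0,\ldots,R$ of $\Tr$ from the fully infected state, with generation $R$ \emph{frozen}, that is, permanently infected. Let $\rho_R(t)$ be the probability, averaged over $\Tr$, that the root is infected at time $t$. Then
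\begin{equation}\label{eq:tree}
\rho(\lambda)\leq\rho_R(t)\qquad\text{for all $R$ and $t$}.
\end{equation}
Indeed, a vertex of $\xi_t$ is also infected at time $t$ when the boundary of its ball of radius $R$ is frozen. By Theorem~\ref{thm:local}, the conditional mean, given the graph, of the proportion of vertices with the latter property converges in probability to $\rho_R(t)$. Its conditional variance tends to $0$ in probability, because by the same theorem the balls around two random vertices are a.a.s. disjoint.

\subsubsection*{The case $\theta\geq3$ and $\kappa<\infty$}

On a finite tree we may extend the marks to negative times and start the process at time $-\infty$. This gives a stationary process. Letting $t\to\infty$ in~\eqref{eq:tree} shows that $\rho(\lambda)$ is at most the stationary probability that the root is infected.

Let $y$ be a vertex of weight $W^*$. Consider the stationary process on $y$ and its first $R$ generations of descendants, with the parent of $y$ and the last generation frozen. Let $q_R$ be the probability that $y$ is infected at some time in $[0,1]$. Then $q_0=1$ and $q_R$ is non-increasing in $R$.

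By freezing $y$, we dominate the states of its children by independent copies of the same process with depth $R-1$. These copies do not depend on the marks at $y$. Let $N_t$ be the number of children that are infected at time $t$ in the copies. Given $W^*$, it is stochastically at most $\Po(W^*q_{R-1})$. Let $-\tau$ be the time of the last recovery mark at $y$ before $0$, so that $\tau$ is exponential with mean $1$. If $y$ is infected at some time in $[0,1]$, then
\begin{equation}\label{eq:attempt}
\text{$y$ has an attempt $(t,u)$ with $t\in[-\tau,1]$ and $u<\lambda r(1+N_t)$.}
\end{equation}

Fix $k\geq\theta$, and split~\eqref{eq:attempt} into two possibilities.
\begin{itemize}
\item We have $N_t<k$. Then $u<\lambda r(k)$ and $N_t\geq\theta-1\geq2$. By~\eqref{eq:gamma}, the expected number of such attempts is at most $2\lambda r(k)Bq_{R-1}$.
\item At least $k$ children are infected at some time in $[-\tau,1]$. Given $\tau$ and $W^*$, the number of such children is at most $\Po(W^*q_{R-1}(\tau+2))$. By~\eqref{eq:gamma}, this possibility has probability at most $3Bq_{R-1}/(k-1)$.
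\end{itemize}
Take $k\geq12B+1$ and $\lambda\leq1/(8Br(k))$. Then $q_R\leq q_{R-1}/2$, so $q_R\to0$. If the root of $\Tr$ is infected at time $0$, then one of its children has been infected at some time since the last recovery mark at the root. Hence $\rho(\lambda)\leq2\Ex{W}q_R$ for every $R$, and so $\rho(\lambda)=0$.

\subsubsection*{The case where $f(q)<q$ near zero}

Assume that $f(q)<q$ for all $q\in(0,\bar q]$. We will show that for small $\lambda$ the infection is soon confined to a set $U$ that contains no infinite $\theta$-ary tree. Such a set can be destroyed in finite pieces.

Fix $\Delta$ and $t_0$. Call a vertex of $\Tr$ a \emph{seed} unless it has degree at most $\Delta$ and has a recovery mark in $[0,t_0]$ that is not followed, up to time $t_0$, by an attempt of height below $\lambda r(\Delta)$. Every unfrozen vertex that is infected at time $t_0$ is a seed. A non-root vertex is a seed with probability
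\[
s\leq\Pro{\Po(W^*)\geq\Delta}+e^{-t_0}+\lambda r(\Delta).
\]
We can make this arbitrarily small by choosing first $\Delta$ and $t_0$, and then $\lambda$. Let $U$ be the smallest set that contains the seeds and is such that no vertex outside it has $\theta$ neighbours in it. In other words, $U$ is the final set of bootstrap percolation with threshold $\theta$ started from the seeds.

\begin{claim}\label{clm:piece}
If $s$ is small enough, then almost surely there is a finite set $D$, containing the root, each of whose vertices has at most $\theta-1$ neighbours in $U\setminus D$.
\end{claim}
\begin{proof}
Call a non-root vertex $y$ \emph{active} if it is reached by the bootstrap process that is restricted to $y$ and its descendants. If $a_j$ is the probability that this happens within $j$ rounds, then $a_0=s$ and $a_{j+1}\leq s+f(a_j)$. So for any $a\in(0,\bar q]$, a vertex is active with probability at most $a$, provided that $s\leq a-f(a)$.

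If $y\in U$ is not a seed, then one of its children joined $U$ before it, because $\theta\geq2$. That child is active. Hence $y\in U$ implies an event $\mathcal{E}_y$ which depends only on $y$ and its descendants, and which has probability at most $s+\Ex{\min\{1,aW^*\}}$. Choose $a$ and then $s$ so that this is at most $\bar q$.

Call a non-root vertex \emph{$0$-strong} if it is in $U$. Call it \emph{$(j+1)$-strong} if it is in $U$ and has at least $\theta$ children that are $j$-strong. A $j$-strong vertex is the root of a $\theta$-ary tree of depth $j$ whose leaves $y$ satisfy $\mathcal{E}_y$. By the branching property, this has probability at most the $j$th iterate of $f$ at $\bar q$, which tends to $0$. So almost surely there is $j$ such that no child of the root is $j$-strong.

Put the root into $D$, together with its children in $U$. Whenever a vertex of $U$ that is not $i$-strong has been put into $D$, add its children in $U$ that are not $(i-1)$-strong. This leaves out at most $\theta-1$ of its children in $U$. The construction ends within $j$ generations, since every vertex of $U$ is $0$-strong.
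\end{proof}

Condition on $\Tr$ and on the marks up to time $t_0$, which determine $U$ and $D$. Fix $t>t_0$, and let $y\notin U$ be a neighbour of $D$. We claim that the probability that $y$ is infected during $[t_0,t]$ tends to $0$ as $R\to\infty$.

An unfrozen vertex outside $U$ is healthy at time $t_0$, has degree at most $\Delta$, and has at most $\theta-1$ neighbours in $U$. When it is first infected after $t_0$, it therefore has an infected neighbour outside $U$. That neighbour is either frozen or was first infected earlier. Iterating this, we find a self-avoiding path outside $U$ from $y$ to generation $R$, whose unfrozen vertices have attempts of height below $\lambda r(\Delta)$ at decreasing times in $[t_0,t]$. If $y$ is at distance $L$ from generation $R$, the probability of such a path is at most $(\Delta\lambda r(\Delta)t)^L/L!$. This tends to $0$, as claimed.

In each unit of time there is a probability $p_D>0$, which does not depend on $R$, that every $x\in D$ has a recovery mark and no attempt of height below $\lambda r(\deg x)$. At the end of such a unit all of $D$ is healthy. By Claim~\ref{clm:piece}, it then stays healthy for as long as no neighbour of $D$ outside $U$ is infected. Consequently,
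\[
\limsup_{R\to\infty}\rho_R(t)\leq\Ex{(1-p_D)^{\lfloor t-t_0\rfloor}}.
\]
The right-hand side tends to $0$ as $t\to\infty$, and~\eqref{eq:tree} gives $\rho(\lambda)=0$. This proves the second statement of part (ii).

If $\bar q=1$, then for any $\lambda$ we may take $U$ to be the whole tree. The proof of Claim~\ref{clm:piece} applies with $\mathcal{E}_y$ the sure event, and again $\rho(\lambda)=0$. This proves the first statement of part (i). \qed

\subsection{Proof of Theorem~\ref{thm:main}: Supercritical case}

By monotonicity, it suffices to find a subgraph on which the process persists. There are three cases, and in each of them the subgraph is built around a kernel of vertices of suitable weight.

\medskip\noindent
\emph{Case I: $\kappa=\infty$ and $\lambda>0$ is arbitrary.}

Here $y^2\Pro{W>y}$ is unbounded, so persistence follows from the next lemma with $k=\theta$. As in~\cite{AF}, we compare the kernel with an Erd\H{o}s-R\'enyi graph.

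\begin{lemma}\label{lem:dense}
Let $k\geq\theta$ and $\sigma=\min\{1,\lambda r(k)\}/8$. If $y$ satisfies $y^2\Pro{W>y}\geq160k\Ex{W}/\sigma$, then the process persists and $\rho(\lambda)\geq\sigma\Pro{W>y}/2$.
\end{lemma}
\begin{proof}
Let $H=\{i:w_i>y\}$ and $h=|H|$, so that $h\geq(1-o(1))n\Pro{W>y}$. Any two vertices of $H$ are adjacent with probability at least $y^2/W_{[n]}$, which is at least $80k/(\sigma h)$ for large $n$.

Fix $S\subseteq H$ with $|S|\geq\sigma h$. The vertices of $H\setminus S$ have fewer than $k$ neighbours in $S$ independently, each with probability at most $e^{-10k}<2^{-12}$. So the probability that there are $h/4$ such vertices for some $S$ is at most $4^h2^{-3h}=o(1)$.

Outside this event, consider the process on $H$ when $\sigma h\leq|\xi|\leq2\sigma h$. At least $h/2$ healthy vertices have at least $k$ infected neighbours. The total infection rate is thus at least $4\sigma h\geq2|\xi|$, and Lemma~\ref{lem:drift} applies.
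\end{proof}

In the other two cases the kernel is sparse. We will use the following proposition, whose proof we postpone to the end of this subsection. It provides a set in which every small healthy subset is exposed to reinfection.

\begin{proposition}\label{prop:kernel}
For every $\eps>0$ there is $\delta=\delta(\eps,\theta)\in(0,1)$ with the following property. Let $H$ be a set of $h$ vertices, and let $(x_i)_{i\in H}$ and $Z$ satisfy
\begin{equation}\label{eq:hyp}
\eps\leq x_i\leq1/\eps,\qquad Z\geq\eps h,\qquad\sum_{i\in H}x_i\psi_\theta(x_i)\geq(1+\eps)Z.
\end{equation}
Join distinct vertices $i,j$ independently with probability $x_ix_j/Z$. Then, with probability tending to $1$ as $h\to\infty$, for every $X_0\subseteq H$ with $|X_0|\leq\delta h$ there is a set $\Co\subseteq H\setminus X_0$ with $|\Co|\geq2\delta h$ such that
\begin{equation}\label{eq:expand}
\begin{minipage}{0.82\textwidth}
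every $D\subseteq\Co$ with $\delta h/2\leq|D|\leq\delta h$ contains at least $\delta|D|$ vertices that have at least $\theta$ neighbours in $\Co\setminus D$.
\end{minipage}
\end{equation}
\end{proposition}

Note that~\eqref{eq:hyp} implies $h\geq\eps Z$. Given $q>0$ and $\eps_1>0$, we will apply the proposition to
\begin{equation}\label{eq:band}
H=\{i:\eps_1<qw_i<1/\eps_1\},\qquad x_i=qw_i,\qquad Z=q^2W_{[n]}.
\end{equation}
For large $n$ we have $p_{ij}=x_ix_j/Z$ on $H$. Moreover,
\begin{equation}\label{eq:trunc}
\liminf_{n\to\infty}\frac1Z\sum_{i\in H}x_i\psi_\theta(x_i)\geq\frac1q\,\Ex{\psi_\theta(qW^*)\,\mathbf{1}[\eps_1<qW^*<1/\eps_1]}.
\end{equation}

\medskip\noindent
\emph{Case II: $f(q)>q$ for some $q$, and $\lambda$ is large.}

If $\eps_1$ is small, the right-hand side of~\eqref{eq:trunc} exceeds $1$. Then~\eqref{eq:hyp} holds for some $\eps>0$, and $h=\Theta(n)$. Take $X_0=\emptyset$ and run the process on $\Co$. Whenever the healthy set has size between $\delta h/2$ and $\delta h$, property~\eqref{eq:expand} shows that the total infection rate is at least $\lambda\delta^2h/2$. For $\lambda\geq4/\delta^2$ this is at least $2h$, and Lemma~\ref{lem:drift} gives persistence.

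\medskip\noindent
\emph{Case III: $\theta=2$, $1<\kappa<\infty$ and $\lambda>0$ is arbitrary.}

We may assume that $r(k)=\mathbf{1}[k\geq2]$. For the rest of this case, an attempt means an attempt of height below $\lambda$.

\subsubsection*{Choosing the kernel}

We have $B<\infty$. Since $\psi_2(x)\leq x^2/2$,
\[
\Ex{\psi_2(qW^*)\mathbf{1}[qW^*\leq\eps_1]}\leq q^2\int_0^{\eps_1/q}y\Pro{W^*\geq y}dy\leq B\eps_1q.
\]
Also $\Pro{qW^*\geq1/\eps_1}\leq B\eps_1q$. Fix $\eps_1$ with $\kappa>1+2\eps_1+2B\eps_1$. Then there are arbitrarily small values of $q$ for which the right-hand side of~\eqref{eq:trunc} exceeds $1+\eps_1$. We call these values \emph{admissible}. By~\eqref{eq:tail}, we have $h\leq(B/\eps_1^2+o(1))Z$.

Thus~\eqref{eq:hyp} holds for all admissible $q$ with one and the same $\eps$. So the constant $\delta$ of Proposition~\ref{prop:kernel} does not depend on $q$. Put $\gamma=\delta^2/4$. We will choose constants $T$, $m$ and $M\geq m$, in this order, depending only on $\lambda$ and $\gamma$. The value of $q$ is chosen after them.

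We refer to the vertices of $H$ as \emph{hubs}. A \emph{connector} is a vertex of weight less than $\eps_1/q$ that has exactly two neighbours in $H$. We say that it \emph{links} these two hubs.

\begin{claim}\label{clm:conn}
Given $M$, for every sufficiently small admissible $q$ the following holds a.a.s. For every $A\subseteq H$ with $|A|\geq\delta h$, all but at most $\gamma h$ hubs are linked to $A$ by at least $M$ connectors.
\end{claim}
\begin{proof}
Let $\nu=\Ex{W^2\mathbf{1}[W<\eps_1/q]}/\Ex{W}$. Since $\kappa>0$, we have $\Ex{W^2}=\infty$, and so $\nu\to\infty$ as $q\to0$.

If $w_z<\eps_1/q$, then $\sum_{x\in H}p_{zx}\leq h/Z\leq1/\eps$, and each term is $o(1)$. Hence $z$ is a connector linking two prescribed hubs with probability at least $cw_z^2/(ZW_{[n]})$, where $c$ does not depend on $q$.

Take disjoint sets $A',A''\subseteq H$, each of size at least $\gamma h$. The number of connectors that link them is a sum of independent indicators, with mean at least $c'\gamma^2\nu h$, where $c'$ does not depend on $q$. If $\nu$ is large, the Chernoff bound shows that this number exceeds $Mh$ with probability at least $1-8^{-h}$. So a.a.s. it does so for all of the at most $4^h$ choices of $A'$ and $A''$.

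If the claim failed for some $A$, we could take $A''$ to consist of $\lceil\gamma h\rceil$ hubs with fewer than $M$ links to $A$, and take $A'=A\setminus A''$. This is a contradiction.
\end{proof}

Fix such a $q$. The total degree of the hubs is a.a.s. at most $2h/(\eps_1q)$. So for a suitable constant $\Delta\geq2$, a.a.s. at most $\delta h/2$ hubs have degree above $\Delta$. The expected number of pairs of hubs that are linked by two connectors is $O(1)$. Let $X_0$ consist of the hubs of degree above $\Delta$ and the hubs in such pairs, and let $\Co$ be given by Proposition~\ref{prop:kernel}.

Let $G^*$ consist of the graph induced on $\Co$, together with the connectors that link two vertices of $\Co$ and their edges to $\Co$. It has maximum degree at most $\Delta$ and at most $(\Delta+1)h$ vertices. From now on we run the process on $G^*$.

\subsubsection*{Storing the infection in the lower bands}

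Call a vertex of $\Co$ \emph{charged} if it has at least $m$ infected neighbours.

\begin{lemma}\label{lem:block}
The constants $T$, $m$ and $M$ can be chosen so that the following holds. If at most $\delta h$ vertices of $\Co$ are uncharged at time $0$, then the same is true at time $T$ with probability at least $1-e^{-ch}$.
\end{lemma}
\begin{proof}
Let $D\subseteq\Co$ be a set of size $\lfloor\delta h\rfloor$ that contains the uncharged vertices, and put $A=\Co\setminus D$. Then $|A|\geq\delta h$. Call $x\in\Co$ \emph{supported} if it lies in $A$ or has two neighbours in $A$, and if in addition it is linked to $A$ by at least $M$ connectors. By~\eqref{eq:expand} and Claim~\ref{clm:conn}, at most $(1-\delta)\delta h+\gamma h$ vertices of $\Co$ are unsupported.

For each supported $x$ we will define an event of probability at least $1-\gamma$ on which $x$ is charged at time $T$. It will depend only on the marks within distance $3$ of $x$.

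For every $y\in A$, fix $m$ neighbours that are infected at time $0$. Call $y$ \emph{safe} if two of them have no recovery mark in $[0,T]$. Every attempt at a safe vertex during $[0,T]$ succeeds. For fixed $T$, the probability $\pi_m$ that $y$ is not safe tends to $0$ as $m\to\infty$.

We first arrange for $x$ to be infected throughout some interval of unit length. If $x\notin A$, fix two neighbours $y_1,y_2\in A$. Say that an integer $j$ with $0\leq j\leq T/3-1$ is \emph{favourable} if
\begin{itemize}
\item $x$ has an attempt in $[3j+1,3j+2]$ and no recovery mark in $[3j+1,3j+3]$; and
\item in the case $x\notin A$, each of $y_1,y_2$ has an attempt in $[3j,3j+1]$ and no recovery mark in $[3j,3j+2]$.
\end{itemize}
These events are independent for different $j$, and their probability is bounded below in terms of $\lambda$. Choose $T$ so that a favourable $j$ exists with probability at least $1-\gamma/4$. For the first such $j$, put $I=[3j+2,3j+3]$. If $x\in A$ and $x$ is safe, or if $x\notin A$ and $y_1,y_2$ are both safe, then $x$ is infected throughout $I$.

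Next we use $I$ to charge $x$. Fix $M-2$ connectors $z_i$ that link $x$ to vertices $v_i\in A$ other than $y_1$ and $y_2$. The $v_i$ are distinct by the choice of $X_0$. Call $i$ \emph{good} if
\begin{itemize}
\item $v_i$ has an attempt in the first half of $I$ and no recovery mark in $I$; and
\item $z_i$ has an attempt in the second half of $I$ and no recovery mark between the start of $I$ and time $T$.
\end{itemize}
Given $I$, these events are independent, and each has probability at least $p=(1-e^{-\lambda/2})^2e^{-T-1}$. If $x$ is infected throughout $I$, the index $i$ is good and $v_i$ is safe, then $z_i$ is infected at time $T$.

Choose $m$ so that $\pi_m\leq\gamma p/16$. Then the safety condition on $x$, or on $y_1$ and $y_2$, fails with probability at most $\gamma/4$. By Markov's inequality, the probability that at least $pM/4$ of the $v_i$ are not safe is also at most $\gamma/4$. Finally, choose $M\geq4m/p$ so large that, given $I$, at least $pM/2$ indices are good with probability at least $1-\gamma/4$. Outside these four exceptional events, $x$ has at least $pM/4\geq m$ infected neighbours at time $T$. This defines the required event.

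The marks at any one vertex affect at most $(\Delta+1)^3$ of these events. By the bounded differences inequality, with probability at least $1-e^{-ch}$ at most $2\gamma h$ of the events fail. In that case the number of uncharged vertices at time $T$ is at most $(1-\delta)\delta h+3\gamma h<\delta h$.
\end{proof}

At time $0$ all vertices are infected. By Claim~\ref{clm:conn} with $A=\Co$, at most $\gamma h$ vertices of $\Co$ are uncharged. Lemma~\ref{lem:block} and the Markov property now show that a.a.s. at least $\delta h$ hubs are charged at every multiple of $T$ up to time $e^{c'h}$, for some $c'>0$. At each of these times at least $\delta h/\Delta$ vertices are infected. With probability at least $1-e^{-ch}$, a proportion at least $e^{-T}/2$ of them have no recovery mark during the next $T$ units of time. Since $h=\Theta(n)$, the process persists. This completes Case III.

\subsubsection*{Proof of Proposition~\ref{prop:kernel}}

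We first show that the $(\theta+1)$-core survives the deletion of any small set of vertices.

\begin{claim}\label{clm:core}
There is $\eta=\eta(\eps,\theta)>0$ such that, with probability $1-o(1)$, for every $X\subseteq H$ with $|X|\leq\eta h$ the graph on $H\setminus X$ has a non-empty $(\theta+1)$-core.
\end{claim}
\begin{proof}
Consider the multigraph on $H$ with $\Po(x_ix_j/Z)$ edges between distinct vertices $i$ and $j$, and with $\Po(x_i^2/2Z)$ loops at $i$, all independent. We can couple it with our graph so that distinct vertices adjacent in the multigraph are adjacent in the graph. The expected number of its loops and multiple edges is $O(1)$, and their endpoints can be added to $X$. So it suffices to prove the claim for the multigraph.

Fix $X$ with $|X|\leq\eps^3h/2$. Then
\[
Y:=\sum_{i\notin X}x_i\geq\sum_{i\notin X}x_i\psi_\theta(x_i)\geq(1+\eps/2)Z.
\]
The multigraph on $H\setminus X$ has $N=\Po(Y^2/2Z)$ edges, and their $2N$ endpoints are independent, each equal to $i$ with probability $x_i/Y$. Given the degrees, it is a uniformly random pairing of the half-edges.

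We generate this pairing as in~\cite{Kim,JL}. Give the half-edges independent uniform labels in $[0,1]$. At each step choose an unpaired half-edge without looking at the labels, taking it from a vertex with at most $\theta$ unpaired half-edges whenever this is possible. Pair it with the remaining unpaired half-edge of largest label, and call this label $\ell_j$ if the step is the $j$th. If the core is empty, then a vertex with at most $\theta$ unpaired half-edges is chosen at every step.

Given the first $j-1$ steps, the labels of the unpaired half-edges are independent and uniform on $[0,\ell_{j-1}]$, where $\ell_0=1$. Thus the pairing is uniform, and $\ell_j=\ell_{j-1}V_j^{1/(2N-2j+1)}$ for independent uniform variables $V_j$. For $j<N$ it follows that
\[
\ell_j^2\geq\prod_{i\leq j}V_i^{1/(N-i)}.
\]
The products on the right are distributed as the decreasing order statistics of $N-1$ uniform variables. Put $u=Z/Y$. After the steps with $\ell_j>u$ have been performed, the number of unpaired half-edges is therefore at most $2+2Q$, where $Q$ is $\Bin(N-1,u^2)$ given $N$.

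Let $d_i$ be the number of half-edges at $i$ with label at most $u$. If the core is empty and $d_i\geq\theta+1$, then none of these half-edges is paired during those steps. So an empty core implies
\begin{equation}\label{eq:cut}
\sum_{i\notin X}d_i\mathbf{1}[d_i\geq\theta+1]\leq2+2Q.
\end{equation}

For any fixed $\eps'>0$, the variable $N$ is within a factor $1\pm\eps'$ of its mean, except with probability $e^{-\Omega(h)}$. Condition on such a value of $N$. Then $d_i$ is $\Bin(2N,ux_i/Y)$, with mean $(1\pm\eps')x_i$. Recall that $\Ex{\Po(x)\mathbf{1}[\Po(x)\geq\theta+1]}=x\psi_\theta(x)$. So if $\eps'$ is small in terms of $\eps$ and $\theta$, the left-hand side of~\eqref{eq:cut} has mean at least $(1+\eps/3)Z$, while the right-hand side has mean at most $(1+\eps/6)Z$.

Changing the endpoint and the label of one half-edge changes the left-hand side by at most $\theta+1$. The bounded differences inequality and the Chernoff bound now show that~\eqref{eq:cut} has probability at most $e^{-ch}$, where $c=c(\eps,\theta)$. For small $\eta$ there are at most $e^{ch/2}$ sets $X$ with $|X|\leq\eta h$, and the claim follows.
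\end{proof}

Our graph is contained in an Erd\H{o}s-R\'enyi graph with edge probability $\eps^{-3}/h$. By Lemma~\ref{lem:sparse}, we can choose $\delta\leq\eta/10$ so that, with probability $1-o(1)$, every set $D$ with $|D|\leq\delta h$ satisfies $e(D)\leq(1+\eta/10)|D|$. Also, with probability $1-o(1)$, the set $X_1$ of vertices on cycles of length at most $10/\eta$ has size $o(h)$.

Suppose that $|D|\leq\delta h$ and that $D$ avoids $X_1$. If a component of the graph on $D$ contains a cycle and has $v$ vertices, then $v\geq10/\eta$. So it has at most $\eta v/10+1\leq\eta v/5$ edges outside a spanning tree. Hence $D$ can be turned into a forest by deleting at most $\eta|D|/5$ vertices.

Start with $\Co=H\setminus(X_0\cup X_1)$. As long as $|\Co|\geq2\delta h$ and some set $D$ violates~\eqref{eq:expand}, remove $D$ from $\Co$. We must show that this procedure does not end with $|\Co|<2\delta h$.

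Suppose that it does, and let $D_1,D_2,\ldots$ be the removed sets. Let $X$ consist of $X_0$, $X_1$, the final set $\Co$, and the following vertices of each $D_j$:
\begin{itemize}
\item the fewer than $\delta|D_j|$ vertices that have at least $\theta$ neighbours in what remained after $D_j$ was removed;
\item at most $\eta|D_j|/5$ vertices whose deletion turns $D_j$ into a forest.
\end{itemize}
Then $|X|\leq4\delta h+\eta h/5+o(h)\leq\eta h$.

Take any non-empty subgraph on $H\setminus X$, and let $D_j$ be the first removed set that it meets. Its part in $D_j$ is a forest, so one of its vertices has at most one neighbour in that part. This vertex has at most $\theta-1$ neighbours in the later sets, and so its degree in the subgraph is at most $\theta$. This contradicts Claim~\ref{clm:core}. The proofs of Proposition~\ref{prop:kernel} and of Theorem~\ref{thm:main} are complete. \qed

\subsection{Proofs of Theorem~\ref{thm:exp} and Corollary~\ref{cor:three}}

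Let $2<\beta<3$. Then $\kappa=\infty$, so $\lambda_c=0$. The lower bounds on $\rho$ come from Lemma~\ref{lem:dense}.
\begin{itemize}
\item For the threshold process take $k=\theta$, $\sigma=\lambda/8$ and $y=C\lambda^{-1/(3-\beta)}$. This gives $\rho(\lambda)\geq c\lambda y^{1-\beta}=\Omega(\lambda^{2/(3-\beta)})$.
\item For the quadratic process take $k=\lceil2\lambda^{-1/2}\rceil$, $\sigma=1/8$ and $y=C\lambda^{-1/(2(3-\beta))}$. This gives $\rho(\lambda)\geq cy^{1-\beta}=\Omega(\lambda^{(\beta-1)/(2(3-\beta))})$.
\end{itemize}

For the upper bounds, let $q=\lim_Rq_R$, with $q_R$ as in Section~\ref{sec:sub}. Statement~\eqref{eq:attempt} is valid for every $\theta\geq2$. We bound its probability by the expected number of such attempts, given the weight, and we do the same at the root of $\Tr$. With $g_j(x)=\Ex{r(j+\Po(x))}$, we obtain
\[
q\leq\Ex{\min\{1,2\lambda g_1(qW^*)\}},\qquad\rho(\lambda)\leq\Ex{\min\{1,2\lambda g_0(qW)\}}.
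\]
We will also use that $\Pro{W^*>y}=\Theta(y^{2-\beta})$.

For the threshold process, $g_1(x)\leq\min\{1,x\}$ and $g_0(x)\leq\min\{1,x^2\}$. Hence $q\leq C\lambda q^{\beta-2}$ and $\rho(\lambda)\leq C\lambda q^{\beta-1}$. The first inequality gives $q=O(\lambda^{1/(3-\beta)})$, and the second then gives the required bound.

For the quadratic process, $g_1(x)=x+x^2/2$ and $g_0(x)=x^2/2$. Hence, for $\lambda\leq1$, we have $q\leq C(\sqrt\lambda\,q)^{\beta-2}$ and $\rho(\lambda)\leq C(\sqrt\lambda\,q)^{\beta-1}$. The first inequality gives $\sqrt\lambda\,q=O(\lambda^{1/(2(3-\beta))})$, and the second again gives the required bound.

Now let $\beta=3$. For both processes $g_1(x)\leq x+x^2/2$ and $g_0(x)\leq x^2$. So for $\lambda\leq1$ we have $\rho(\lambda)\leq Cq$ and, unless $q=0$,
\[
q\leq C\lambda q\log\frac{e}{\lambda q}+C\sqrt\lambda\,q.
\]
For small $\lambda$ this forces $\log(e/\lambda q)\geq1/(2C\lambda)$, and therefore $\rho(\lambda)\leq e^{-c/\lambda}$. This proves Theorem~\ref{thm:exp}.

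Finally, for the weights of Corollary~\ref{cor:three} we have $\Pro{W^*\geq y}=\min\{1,d/2y\}$. The identity in~\eqref{eq:gamma} gives $f(q)=\Ex{\min\{1,dq/2\Gamma_\theta\}}$. Hence $\kappa=d/(2(\theta-1))$, and $f(q)<\kappa q$ for every $q>0$. If $\kappa\leq1$, then $f(q)<q$ for all $q>0$, while if $\kappa>1$, then $f(q)>q$ for small $q$. The corollary now follows from Theorem~\ref{thm:main}. \qed

\end{document}
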